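\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\w}{\omega}
\newcommand{\ww}{{{}^{\w}\w}}
\newcommand{\Cantor}{{{}^{\w}2}}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dfin}{\mathfrak{D}_{\mathrm{fin}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{choice}[thm]{Choice}

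\title[Finite dominance and Luzin sets]
{Making $\cov(\Dfin)$ large while adding a Luzin set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mildenberger, Shelah, and Tsaban that
$\aleph_1=\non(\M)=\fg<\cov(\Dfin)=\cov(\M)=\fc=\aleph_2$ is consistent.
One explicit $\sigma$-centered forcing is iterated to add $\aleph_2$ functions.
The pairwise maxima of any $\aleph_2$ of these functions are dominating,
and their reductions modulo $2$ form a Luzin set.
No oracles, diamonds, or ultrafilters are needed, and the same proof allows
the continuum to be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

For the standard cardinal characteristics of the continuum we refer to \cite{Blass}.
Call a subset of $\ww$ \emph{finitely dominating} if the pointwise maxima of its
finite subsets form a dominating family, and \emph{$2$-dominating} if maxima of
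two functions already suffice.
Let $\cov(\Dfin)$ be the least size of a cover of $\ww$ none of whose members is
finitely dominating, and write $\M$ for the meager ideal.

The cardinal $\cov(\Dfin)$ lies between $\max\{\fb,\fg\}$ and $\fc$.
Shelah and Tsaban \cite{ST} conjectured that it can exceed the lower bound.
Their conjecture was settled by the following theorem.

\begin{thm}[Mildenberger--Shelah--Tsaban {\cite[Theorem 1.1]{MST}}]\label{main}
If ZFC is consistent, then so is ZFC together with
$$\aleph_1=\non(\M)=\fg<\cov(\Dfin)=\cov(\M)=\fc=\aleph_2.$$
\end{thm}

Let $\mcf$ be the least cofinality of an ultrapower $\ww/\cU$, for $\cU$ a nonprincipal
ultrafilter on $\w$. A set which is bounded modulo $\cU$ is not finitely dominating,
so $\cov(\Dfin)\le\mcf$. Also, $\fb\le\non(\M)$.

\begin{cor}[\cite{MST}]
The inequality $\max\{\fb,\fg\}<\mcf$ is consistent.
\end{cor}

In related later work, Brendle \cite{Brendle} separated $\fg$ from its variant for
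ideals, and Mildenberger and Shelah proved that $\mcf$ can exceed $\fb^+$ \cite{MS11}
and can differ from the cofinality of the symmetric group \cite{MS21}.

The proof in \cite{MST} uses a diamond sequence on $\aleph_2$ to guess sequences of
ultrafilters, the theory of oracle chain condition forcing to control $\non(\M)$,
and a separate preservation argument along the iteration to control $\fg$.
The proof below replaces the guessing by a coloring of pairs which is fixed in advance.
It replaces both preservation arguments by one amalgamation of finite conditions
(Lemma~\ref{amalg}). We use only the $\Delta$-system lemma and the basic facts on
finite support c.c.c.\ iterations. The argument also gives a stronger result,
Theorem~\ref{stronger}. We do not treat the supplementary reflection properties in
\cite[Theorem 5.11]{MST}.

Several ingredients come from earlier work.
Our iterand is an instance of the restricted Hechler forcing of
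\cite[Definition 2.5]{MST}.
The ideas of lengthening a stem where the new requirements are vacuous, and of comparing
isomorphic conditions in a $\Delta$-system, appear in Lemmas 4.1, 5.5 and 5.7 there,
and our Lemma~\ref{gsmall} is an easy variant of their Lemma 5.1.
The coloring is due to Erd\H{o}s, Hajnal, and Rado \cite{EHR}.
Our contribution is to assign each task of domination to a \emph{pair} of generic
functions. Either function can then relieve the other by taking large values,
and the parity of these values remains free.

\section{Making $\cov(\Dfin)$ large}

Throughout, $\lambda$ is an uncountable cardinal, and
$\kappa=\lambda^+=2^\lambda$ in the ground model $V$. Thus
$\kappa^{\aleph_0}=\kappa^\lambda=\kappa$.
Theorem~\ref{main} corresponds to $\kappa=\aleph_2$.

\begin{lem}[Erd\H{o}s--Hajnal--Rado \cite{EHR}]\label{color}
There are ordinals $c(\alpha,\beta)\le\alpha$, for $\alpha<\beta<\kappa$, such that
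for all $X\in[\kappa]^\kappa$ and $\xi<\kappa$, some $\alpha<\beta$ in $X$ satisfy
$c(\alpha,\beta)=\xi$.
\end{lem}

\begin{proof}
Let $(\xi_\nu,X_\nu)$, $\nu<\kappa$, list all pairs with $\xi_\nu<\kappa$ and
$X_\nu\in[\kappa\sm\xi_\nu]^\lambda$.
Fix $\beta<\kappa$. At most $\lambda$ many $\nu<\beta$ satisfy $X_\nu\sbst\beta$, so
for these $\nu$ we can pick pairwise distinct $\alpha_\nu\in X_\nu$.
Put $c(\alpha_\nu,\beta)=\xi_\nu$, and $c(\alpha,\beta)=0$ for all other $\alpha<\beta$.

Given $X$ and $\xi$, take $\nu$ with $\xi_\nu=\xi$ and $X_\nu\sbst X$, and take
$\beta\in X$ above $\nu$ and $\sup X_\nu$. Then $c(\alpha,\beta)=\xi$ for some
$\alpha\in X_\nu$.
\end{proof}

The color of a pair tells which function it has to dominate.

\begin{defn}\label{iteration}
We define a finite support iteration
$\langle\bbP_\beta,\bbQ_\beta:\beta<\kappa\rangle$ with limit $\bbP=\bbP_\kappa$,
in which $\bbQ_\beta$ adds a function $h_\beta\in\ww$.
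For each $\xi<\kappa$ we have a $\bbP_\xi$-name $f_\xi$ for an element of $\ww$,
to be specified in Choice~\ref{book}. For $\alpha<\beta<\kappa$ put
$$g_{\alpha\beta}=f_{c(\alpha,\beta)}.$$
Since $c(\alpha,\beta)\le\alpha$, \emph{this is a $\bbP_\alpha$-name}.

In $V^{\bbP_\beta}$, the forcing $\bbQ_\beta$ consists of all pairs $(s,F)$, where the
\emph{stem} $s$ is a finite sequence of natural numbers and $F\sbst\beta$ is finite.
A pair $(u,E)$ extends $(s,F)$ if $s\sbst u$, $F\sbst E$, and
$$g_{\alpha\beta}(n)\le\max\{h_\alpha(n),u(n)\}
\quad\text{whenever }\alpha\in F\text{ and }|s|\le n<|u|.$$
Let $h_\beta$ be the union of the stems in the generic filter.
\end{defn}

Enlarging $F$ always gives an extension. Hence $\bbQ_\beta$ is $\sigma$-centered and
$\bbP$ is c.c.c. A stem can always be lengthened by large enough values.
By density, $h_\beta\in\ww$ and
\begin{equation}\label{pair}
g_{\alpha\beta}\le^*\max\{h_\alpha,h_\beta\}\qquad(\alpha<\beta<\kappa).
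\end{equation}

We view the conditions of $\bbP$ as functions with finite domain, and use the same
symbol for a name and its value.

\begin{defn}
A condition $p$ is \emph{determined} if for each $\alpha\in\dom p$:
\begin{enumerate}
\item $p(\alpha)$ is the canonical name of a pair $(s^p_\alpha,\ \alpha\cap\dom p)\in V$; and
\item for each $\beta\in\dom p$ above $\alpha$, the condition $p\rest\alpha$ forces a
value $v^p_{\alpha\beta}$ for $g_{\alpha\beta}\rest|s^p_\alpha|$.
\end{enumerate}
\end{defn}

\begin{lem}\label{dense}
For each $\delta\le\kappa$, the determined conditions are dense in $\bbP_\delta$.
\end{lem}

\begin{proof}
Given a condition, we treat its coordinates from the top down.
Let $\alpha$ be the largest untreated coordinate of the current condition $p$.
Extend $p\rest\alpha$ in $\bbP_\alpha$ so that it forces a value $(s,F)$ for $p(\alpha)$,
has $F$ included in its domain, and decides $g_{\alpha\beta}\rest|s|$ for the finitely
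many $\beta\in\dom p$ above $\alpha$. Replace $p(\alpha)$ by the canonical name of $(s,F)$.
New coordinates appear only below $\alpha$, so the treated ordinals decrease and the
process stops. In the resulting condition $p$, enlarge the finite set at each coordinate
$\alpha$ to $\alpha\cap\dom p$.
\end{proof}

Two determined conditions with the same stems at their common coordinates are compatible.
Indeed, on the union $D$ of their domains, keep the stems and use the finite set
$\alpha\cap D$ at each coordinate $\alpha$.

\begin{choice}\label{book}
Whichever names were used to build $\bbP_\beta$, it is c.c.c.\ and, by Lemma~\ref{dense},
has a dense subset of size at most $\kappa$. So $\kappa$ many names represent all
elements of $\ww\cap V^{\bbP_\beta}$.
Partition $\kappa$ in advance into sets $S_\beta$, $\beta<\kappa$, of size $\kappa$.
Once $\bbP_\beta$ is defined, list these names as $f_\xi$, $\xi\in S_\beta\sm\beta$.
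For $\xi\in S_\beta\cap\beta$, let $f_\xi$ be the zero function.
\end{choice}

Every real in $V^\bbP$ appears at some stage $\beta<\kappa$. Thus, in $V^\bbP$, we have
$\ww=\{f_\xi:\xi<\kappa\}$ and $\fc\le\kappa$.

\begin{thm}\label{large}
In $V^\bbP$, the family $\{h_\alpha:\alpha\in I\}$ is $2$-dominating for each
$I\in[\kappa]^\kappa$.
\end{thm}

\begin{proof}
Let $p$ force that $I\in[\kappa]^\kappa$, and let $\xi<\kappa$.
In $V$, there are $X\in[\kappa]^\kappa$ and determined extensions $p_\alpha$ of $p$,
$\alpha\in X$, such that $p_\alpha\Vdash\alpha\in I$.
Shrinking $X$, we may assume that their domains form a $\Delta$-system and that their stems
agree on the root. They are then pairwise compatible.
By Lemma~\ref{color}, there are $\alpha<\beta$ in $X$ with $c(\alpha,\beta)=\xi$.
A common extension of $p_\alpha$ and $p_\beta$ forces that $\alpha,\beta\in I$ and,
by \eqref{pair}, that $f_\xi\le^*\max\{h_\alpha,h_\beta\}$.
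\end{proof}

\begin{cor}\label{covD}
In $V^\bbP$, every cover of $\ww$ by fewer than $\kappa$ sets has a $2$-dominating member.
Hence $\cov(\Dfin)=\fc=\kappa$.
\end{cor}

\begin{proof}
As $\kappa$ is regular, some member of the cover contains $h_\alpha$ for $\kappa$ many
$\alpha$. The cover by singletons shows that $\cov(\Dfin)\le\fc\le\kappa$.
\end{proof}

\section{Interlude: Twin conditions}

Define $x_\gamma\in\Cantor$ by $x_\gamma(n)=h_\gamma(n)\bmod 2$.
We show that suitable conditions can be amalgamated without losing any freedom in the
choice of $x_\gamma$.

\begin{defn}
The \emph{type} of a determined condition $p$ with domain
$\{\alpha_0<\dots<\alpha_{k-1}\}$ is the pair of finite arrays
$$\langle s^p_{\alpha_i}:i<k\rangle,\qquad
\langle v^p_{\alpha_i\alpha_j}:i<j<k\rangle.$$
Determined conditions $p,p'$ are \emph{twins} if they have the same type, and the
increasing bijection $\alpha\mapsto\alpha'$ from $\dom p$ onto $\dom p'$ fixes each
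element of $\dom p\cap\dom p'$.
\end{defn}

\begin{lem}\label{amalg}
Let $p,p'$ be twins, let $R=\dom p\cap\dom p'$, and let $q$ be a determined extension
of $p'$ with $\dom p\cap\dom q=R$.
Let $\gamma\in\dom p\sm R$, and let $t$ be a finite binary sequence extending
$s^p_\gamma\bmod 2$.
Then some common extension of $p$ and $q$ forces that $t\sbst x_\gamma$.
\end{lem}

\begin{proof}
Lengthening $t$, we may assume that it is at least as long as all stems of $p$ and $q$.
Let $D=\dom p\cup\dom q$. Define a condition $r$ with domain $D$ by
$r(\beta)=(u_\beta,\beta\cap D)$, where $u_\beta$ is as follows.
For $\beta\in\dom q$, let $u_\beta=s^q_\beta$.
For $\beta\in\dom p\sm R$, let $u_\beta$ name the extension of $s^p_\beta$ to length $|t|$
given by
\begin{equation}\label{fill}
u_\beta(n)=t(n)+2\sum_{\substack{\eta<\zeta\text{ in }\dom p\\ \eta\le\beta}}
g_{\eta\zeta}(n)\qquad(|s^p_\beta|\le n<|t|).
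\end{equation}
This is a $\bbP_\beta$-name, because each $g_{\eta\zeta}$ is a $\bbP_\eta$-name.
The condition $r$ extends $q$, as it keeps the stems of $q$, and it forces
$t\sbst x_\gamma$.

We verify that $r$ extends $p$ by induction on $\beta\in\dom p$.
Assume that $r\rest\beta$ extends $p\rest\beta$, and work in the extension by a
$\bbP_\beta$-generic filter containing $r\rest\beta$.
This filter also contains $p\rest\beta$, $q\rest\beta$, and $p'\rest\beta$.
We have $s^p_\beta\sbst u_\beta$; for $\beta\in R$ this holds since
$s^p_\beta=s^{p'}_\beta\sbst s^q_\beta$.
Given $\alpha\in\beta\cap\dom p$ and $|s^p_\beta|\le n<|u_\beta|$, we must show that
\begin{equation}\label{goal}
g_{\alpha\beta}(n)\le\max\{h_\alpha(n),u_\beta(n)\}.
\end{equation}

\emph{First case: $\beta\notin R$.}
By \eqref{fill}, $u_\beta(n)\ge g_{\alpha\beta}(n)$.

\emph{Second case: $\alpha\notin R$ and $n\ge|s^p_\alpha|$.}
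As $n<|t|$, formula \eqref{fill} for $\alpha$ gives
$h_\alpha(n)=u_\alpha(n)\ge g_{\alpha\beta}(n)$.

\emph{Third case: $\beta\in R$, and either $\alpha\in R$ or $n<|s^p_\alpha|$.}
Here $\alpha'<\beta'=\beta$ and $u_\beta=s^q_\beta$. Since $q(\beta)$ extends $p'(\beta)$,
$$g_{\alpha'\beta}(n)\le\max\{h_{\alpha'}(n),u_\beta(n)\}.$$
If $\alpha\in R$, then $\alpha'=\alpha$ and this is \eqref{goal}.
If $n<|s^p_\alpha|$, then equality of types gives
\begin{gather*}
h_\alpha(n)=s^p_\alpha(n)=s^{p'}_{\alpha'}(n)=h_{\alpha'}(n),\\
g_{\alpha\beta}(n)=v^p_{\alpha\beta}(n)=v^{p'}_{\alpha'\beta}(n)=g_{\alpha'\beta}(n),
\end{gather*}
and \eqref{goal} follows again.
\end{proof}

\section{Keeping $\non(\M)$ small and making $\cov(\M)$ large}

A \emph{Luzin set} is an uncountable subset of $\Cantor$ whose meager subsets are all
countable.

\begin{thm}\label{luzin}
In $V^\bbP$, each meager subset of $\Cantor$ contains $x_\gamma$ for only countably many
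$\gamma<\kappa$.
\end{thm}

\begin{proof}
Otherwise, there are a name $K$ and a condition $p$ forcing that $K$ is nowhere dense and
contains $x_\gamma$ for uncountably many $\gamma$.
In $V$, choose distinct ordinals $\gamma_i$ and determined extensions $p_i$ of $p$, for
$i<\aleph_1$, such that $\gamma_i\in\dom p_i$ and $p_i\Vdash x_{\gamma_i}\in K$.
There are only countably many types, so after thinning out and reindexing we may assume that:
\begin{enumerate}
\item the sets $\dom p_i$ form a $\Delta$-system with root $R$, and no $\gamma_i$ is in $R$;
\item all $p_i$ have the same type, and each element of $R$ has the same position in all
the sets $\dom p_i$; and
\item the stem $s^{p_i}_{\gamma_i}=s$ does not depend on $i$.
\end{enumerate}
In particular, any two of the $p_i$ are twins.

Since $K$ is forced to be nowhere dense, there are a finite binary sequence $t$ extending
$s\bmod 2$ and a determined extension $q$ of $p_0$ which forces that no element of $K$
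extends $t$.
As $\dom q$ is finite, some $i>0$ has $\dom p_i\cap\dom q=R$.
By Lemma~\ref{amalg}, a common extension of $p_i$ and $q$ forces $t\sbst x_{\gamma_i}$.
It also forces $x_{\gamma_i}\in K$, a contradiction.
\end{proof}

\begin{cor}\label{category}
In $V^\bbP$, the set $\{x_\gamma:\gamma<\kappa\}$ is a Luzin set of size $\kappa$.
Hence $\non(\M)=\aleph_1$ and $\cov(\M)=\kappa$.
\end{cor}

\begin{proof}
Points are meager, so the map $\gamma\mapsto x_\gamma$ is countable-to-one, and the first
assertion follows. Any $\aleph_1$ points of this set form a nonmeager set, and $\lambda$
meager sets cover at most $\lambda$ of its points. Finally, $\cov(\M)\le\fc=\kappa$.
\end{proof}

\section{Keeping $\fg$ small}

This needs no further forcing argument.
Recall that $\cG\sbst\roth$ is \emph{groupwise dense} if it is closed under infinite
almost subsets and, for each partition of $\w$ into finite intervals, contains a union of
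infinitely many of the intervals.
The least number of groupwise dense families with empty intersection is $\fg$, and it is
uncountable \cite{Blass}.

\begin{lem}[cf.\ {\cite[Lemma 5.1]{MST}}]\label{gsmall}
If there is a Luzin set, then $\fg=\aleph_1$.
\end{lem}

\begin{proof}
Identify $\Cantor$ with the power set of $\w$, and let $L_\xi$, $\xi<\aleph_1$, be
pairwise disjoint uncountable subsets of a Luzin set. Put
$$\cG_\xi=\{B\in\roth : B\sbst^* Y\text{ for some }Y\in L_\xi\}.$$
Given an interval partition, comeager many $Y\sbst\w$ include infinitely many of its
intervals. As $L_\xi$ is nonmeager, it contains such a $Y$. So $\cG_\xi$ is groupwise dense.

For $B\in\roth$, the set $\{Y:B\sbst^* Y\}$ is meager, and therefore meets only countably
many of the sets $L_\xi$. Thus $\bigcap_{\xi<\aleph_1}\cG_\xi=\emptyset$.
\end{proof}

Corollaries \ref{covD} and \ref{category} and Lemma~\ref{gsmall} together prove the
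following.

\begin{thm}\label{stronger}
Let $\lambda$ be an uncountable cardinal with $2^\lambda=\lambda^+$.
There is a c.c.c.\ forcing extension in which:
\begin{enumerate}
\item every cover of $\ww$ by at most $\lambda$ sets has a $2$-dominating member;
\item there is a Luzin set of size $\lambda^+$;
\item $\non(\M)=\fg=\aleph_1$; and
\item $\cov(\Dfin)=\cov(\M)=\fc=\lambda^+$.\qed
\end{enumerate}
\end{thm}

Taking $\lambda=\aleph_1$ in a model of GCH proves Theorem~\ref{main}.
Taking $\lambda\ge\aleph_2$ gives another proof of the consistency of $\fb^+<\mcf$,
first established in \cite{MS11}.

\begin{thebibliography}{9}

\bibitem{Blass}
A.\ Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: \textbf{Handbook of Set Theory} (M.\ Foreman and A.\ Kanamori, eds.),
Springer, Dordrecht, 2010, 395--489.

\bibitem{Brendle}
J.\ Brendle,
\emph{Distinguishing groupwise density numbers},
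Monatshefte f\"ur Mathematik \textbf{152} (2007), 207--215.

\bibitem{EHR}
P.\ Erd\H{o}s, A.\ Hajnal, and R.\ Rado,
\emph{Partition relations for cardinal numbers},
Acta Mathematica Academiae Scientiarum Hungaricae \textbf{16} (1965), 93--196.

\bibitem{MS11}
H.\ Mildenberger and S.\ Shelah,
\emph{The minimal cofinality of an ultrapower of $\omega$ and the cofinality of the
symmetric group can be larger than $\mathfrak{b}^+$},
Journal of Symbolic Logic \textbf{76} (2011), 1322--1340.

\bibitem{MS21}
H.\ Mildenberger and S.\ Shelah,
\emph{The cofinality of the symmetric group and the cofinality of ultrapowers},
Israel Journal of Mathematics \textbf{242} (2021), 97--128.

\bibitem{MST}
H.\ Mildenberger, S.\ Shelah, and B.\ Tsaban,
\emph{Covering the Baire space by families which are not finitely dominating},
Annals of Pure and Applied Logic \textbf{140} (2006), 60--71.
\texttt{arXiv:math/0407487}

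\bibitem{ST}
S.\ Shelah and B.\ Tsaban,
\emph{Critical cardinalities and additivity properties of combinatorial notions of smallness},
Journal of Applied Analysis \textbf{9} (2003), 149--162.

\end{thebibliography}

\end{document}
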